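\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\pr}{\mathbf P}
\newcommand{\ex}{\mathbf E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Quenched asymptotics for arbitrary L\'evy measures]
{A formula for the quenched asymptotics in a Poissonian potential
for arbitrary symmetric L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
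Let $u^\omega(t,x)$ be the survival probability of a symmetric L\'evy process
in a Poissonian potential of intensity $\rho$ with a bounded profile of finite
range. Assuming only Cram\'er's non-lattice condition, we prove that almost surely
\[
-\log u^\omega(t,x)\sim\inf_{s>0}\big\{s-\log T(e^s)+t\Lambda(s/\rho)\big\},
\qquad t\to\infty.
\]
Here $\Lambda(v)$ is the least principal Dirichlet eigenvalue at volume $v$, and
$T(N)$ is the least mass that the resolvent measure leaves outside $N$ unit
cubes. No scaling, moment, density or tail assumption is made. We deduce that the
quenched constant of a stable process depends on the dimension of its spectral
measure, and that for some $\alpha$-stable processes
$t^{-d/(d+\alpha)}\log u^\omega(t,x)$ has no limit. We also compute the
asymptotics for regular jump intensities between polynomial and exponential ones.
\end{abstract}
\maketitle

\section{Introduction}

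We study the solution of the nonlocal parabolic Anderson problem
$\partial_tu=Lu-V^\omega u$, $u(0,\cdot)\equiv1$, given by
\[
u^\omega(t,x)=\ex_x\Big[e^{-\int_0^tV^\omega(X_r)\,dr}\Big],\qquad
V^\omega(x)=\int_{\R^d}W(x-y)\,\mu^\omega(dy).
\]
Under the probability $\Q$, $\mu^\omega$ is a Poisson random measure on $\R^d$,
$d\ge1$, with intensity $\rho\,dx$, $\rho>0$. The operator $L$ generates a
symmetric L\'evy process $X$ with $\ex_0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\xi\cdot\Sigma\xi+\int(1-\cos(\xi\cdot z))\,\nu(dz).
\]
The classical setting for this problem is the following.
\begin{itemize}
\item[\bf(C)] $\psi(\xi)=\psi^{(\alpha)}(\xi)+o(|\xi|^\alpha)$ as $\xi\to0$, where
$\psi^{(\alpha)}$ is the exponent of a symmetric $\alpha$-stable process,
$\alpha\in(0,2]$, and $\inf_{|\xi|=1}\psi^{(\alpha)}(\xi)>0$.
\end{itemize}
Let $\lambda_{(\alpha)}$ be the infimum of the principal Dirichlet eigenvalues of
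this stable process over open sets of unit volume. For
$W(x)=o(|x|^{-d-\alpha})$, Donsker and Varadhan \cite{DV} (stable processes) and
\^Okura \cite{Ok} (condition (C) and some growth of $\psi$) proved that
$t^{-d/(d+\alpha)}\log\EQ u^\omega(t,x)\to-\chi(\rho)$, where
\begin{equation}\label{eq:chi}
\chi(\rho)=\inf_{v>0}\big\{\rho v+\lambda_{(\alpha)}v^{-\alpha/d}\big\}
=\frac{d+\alpha}{\alpha}
\Big(\frac{\alpha\lambda_{(\alpha)}}{d}\Big)^{\frac d{d+\alpha}}
\rho^{\frac\alpha{d+\alpha}}.
\end{equation}

The quenched, that is $\Q$-almost sure, asymptotics for Brownian motion has the
rate $t/(\log t)^{2/d}$. It is due to Sznitman \cite{Sz}; see also \cite{Fu}. The
work closest to ours is that of Kaleta and Pietruska-Pa{\l}uba \cite{KP}, who
showed that for jump processes (C) does not determine the quenched rate. Their
general upper and lower bounds \cite[Theorems 3.1 and 4.1]{KP} are expressed
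through a radial majorant of the tail of $X_t$ and a radial minorant of a
Dirichlet heat kernel. They give the limit for isotropic L\'evy densities with
stretched exponential or faster decay. For slower decay the two constants
differ, and \cite[Remark 5.1]{KP} asks whether this reflects an actual failure
of convergence. Chen and Wang \cite{CW} treated profiles of infinite range and
improved the lower constant for isotropic stable processes.

We give one formula that holds for all L\'evy measures, whether or not (C) is
satisfied. Our standing assumptions are these.
\begin{itemize}
\item[\bf(N)] $\liminf_{|\xi|\to\infty}\psi(\xi)>0$.
\item[\bf(W)] $W\ge0$ is bounded, Borel and not a.e.\ zero. Either $W$ vanishes
outside a ball, or (C) holds and $W(x)=o(|x|^{-d-\alpha})$ as $|x|\to\infty$.
\end{itemize}
Assumption (N) is Cram\'er's condition. By the Riemann--Lebesgue lemma it holds
for every strong Feller process, hence for all processes in \cite{KP,CW}. It also
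holds for compound Poisson processes with absolutely continuous jumps.

Let $\lambda_1(U)$ be the bottom of the spectrum of $X$ killed on leaving $U$.
Let $p_r$ be the law of $X_r$ under $\pr_0$, and $g=\int_0^\infty e^{-r}p_r\,dr$.
A \emph{unit cube} is any translate of $I=[0,1)^d$. Define
\begin{align*}
\Lambda(v)&=\inf\{\lambda_1(U):\ U\text{ bounded and open},\ |U|\le v\},\\
T(N)&=\inf\{g(A^c):\ A\text{ is a union of at most $N$ unit cubes}\},
\end{align*}
and
\begin{equation}\label{eq:Gamma}
\Phi(s)=s-\log T(e^s),\qquad
\Gamma(t)=\inf_{s>0}\big\{\Phi(s)+t\Lambda(s/\rho)\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(N)} and {\rm(W)}. Then, for every $x\in\R^d$,
\[
\lim_{t\to\infty}\frac{\log u^\omega(t,x)}{\Gamma(t)}=-1,\qquad \Q\text{-a.s.}
\]
\end{theorem}

The formula has a simple meaning. A hole of volume $s/\rho$ and of the best shape
occurs at a given place with probability $e^{-s}$. Roughly speaking, the $e^s$
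places that are easiest to reach therefore contain none. The process gets to
some other place with probability $T(e^s)$, finds a hole there with probability
$e^{-s}$, and remains in it with probability $e^{-t\Lambda(s/\rho)}$. Places are
thus ranked by their accessibility, not by their distance from the origin.

Table \ref{tab} lists consequences proved in Section \ref{sec:cases}. The last
two rows extend the limits found in \cite{Sz,KP,CW}. For isotropic stable
processes the constant in the first row is the lower bound of \cite{CW}. The
next three rows show that it does not apply to all stable processes, and that
convergence can indeed fail. Under (C) alone, Theorem \ref{thm:poly} computes
$\limsup t^{-d/(d+\alpha)}\log u^\omega(t,x)$ from $\nu$, and gives a necessary and
sufficient condition for a finite limit to exist.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
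\begin{tabular}{lll}
\toprule
long jumps / process & rate $\eta(t)$ & $-\lim\log u^\omega(t,x)/\eta(t)$\\
\midrule
(C) and $\nu(B(x,1))\asymp|x|^{-d-\delta}$ & $t^{d/(d+\alpha)}$
 & $\chi\big((1+\frac\delta d)\rho\big)$\\
stable, $d'$-regular spectral measure & $t^{d/(d+\alpha)}$
 & $\chi\big((1+\frac{\alpha}{1+d'})\rho\big)$\\
stable, independent coordinates & $t^{d/(d+\alpha)}$ & $\chi((1+\alpha)\rho)$\\
the stable process of Example \ref{ex:nolimit} & $t^{d/(d+\alpha)}$
 & does not exist\\
$\log\nu(B(x,1))\sim-\theta(\log|x|)^\beta$, $\beta>1$ & $t^{d\beta/(d\beta+2)}$
 & $(1+\frac{d\beta}2)\,\theta^{\frac2{d\beta+2}}
 \big(\frac{2b_0}{d\beta}\big)^{\frac{d\beta}{d\beta+2}}$\\
$\log\nu(B(x,1))\sim-\theta|x|^\beta$, $0<\beta<1$ & $t/(\log t)^{2/d}$
 & $\beta^{2/d}b_0$\\
$\int_{|z|>1}e^{|z|^\beta}\nu(dz)<\infty$ for all $\beta<1$ & $t/(\log t)^{2/d}$
 & $b_0$\\
\bottomrule
\end{tabular}
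\medskip
\caption{In rows 2--4, $\alpha<2$. In rows 5--7, (C) holds with $\alpha=2$, and
$b_0=\lambda_{(2)}(\rho/d)^{2/d}$.}\label{tab}
\end{table}

Some condition like (N) is needed, because $\Lambda\equiv0$ for a random walk on
$\Z^d$. We do not treat the critical and heavy-tailed profiles of \cite{CW}, for
which the tail of $W$ enters the answer.

We close with a few words on the proof and its sources. In the upper bound
(Section \ref{sec:upper}) the cost of reaching a hole has to be added to the cost
of staying there. As in Sznitman's method, we first single out random
\emph{clearings} outside which the spectrum is bounded from below. Ours are
defined by edge connectivity in a weighted graph. We use the cut decomposition of
Bencz\'ur and Karger \cite{BK} and a weighted form of a spanning tree bound of
Ok and Thomassen \cite{OT}. We then erase loops from the path and extract the
remaining long jumps from an $L^2$ estimate, losing only a constant factor per
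jump. This step is related to the self-avoiding walk expansions of localization
theory (cf.\ \cite{AM}). Fixing the long jumps and applying $L^2$ bounds between
them is also the idea of Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW}, who
consider deterministic potentials. The lower bound (Section \ref{sec:lower})
follows the strategy of \cite{Sz,KP}, in which the process travels to a hole and
stays there, but uses many holes at once.

\section{Preliminaries}

\subsection{Notation}
Balls are open, $B(r)=B(0,r)$, and $I_z=z+I$ for $z\in\Z^d$ are the \emph{lattice
cubes}. We write $|m|$ for the mass of a measure $m$, and $\|\cdot\|$ for the norm
of $L^2(\R^d)$ and the operator norm on it. The relation $f\sim h$ means
$f/h\to1$. We abbreviate $\Lambda_\rho(s)=\Lambda(s/\rho)$. Positive constants
$c,C$ depend only on $X,W,\rho$ and may change from line to line. Constants
$c_\eps,K,K_1,\dots$ may also depend on a parameter $\eps$. No constant depends
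on $t$.

\subsection{L\'evy processes}
Let $P_r$ be the semigroup of $X$. With the unitary Fourier transform, its
Dirichlet form is
\begin{equation}\label{eq:form}
\cE(f)=\int\psi|\hat f|^2\,d\xi
=\lim_{r\downarrow0}\frac1{2r}\iint|f(x+z)-f(x)|^2\,p_r(dz)\,dx .
\end{equation}
It does not increase when $f$ is convolved with a probability measure, or composed
with a $1$-Lipschitz function vanishing at $0$. For a bounded open set $U$, let
$\tau_U$ be the exit time and $P^U_r$ the killed semigroup. Continuous functions
of finite energy that vanish off $U$ form a core of the form of $P_r^U$, on which
that form equals $\cE$ \cite[Section 4.4]{FOT}. Hence $\Lambda(v)$ is the infimum
of $\cE(f)$ over continuous, compactly supported $f\ge0$ with $\|f\|=1$ and
$|\{f>0\}|\le v$. We call these \emph{test functions for $v$}. By truncation and
mollification, smooth ones suffice. The Schur test gives
\begin{equation}\label{eq:schur}
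e^{-r\lambda_1(U)}=\|P_r^U\|\le\sup_x\pr_x(\tau_U>r).
\end{equation}

Since $\psi(n\xi)\le n^2\psi(\xi)$ for integers $n$, assumption (N) implies the
first bound below with $\alpha=2$. The second follows by Plancherel's theorem:
\begin{equation}\label{eq:psi}
\psi(\xi)\ge c(1\wedge|\xi|^\alpha),\qquad
\|f(\cdot+y)-f\|^2\le C(1+|y|)^\alpha\cE(f).
\end{equation}
Under (C) these bounds also hold with the index $\alpha$ of (C). If (C) is not
assumed, we put $\alpha=2$.

\begin{lemma}\label{lem:move}
There are $c,C$ such that $p_r(B(y,1))\ge e^{-Cr}$ for $r\ge C$ and $|y|\le cr$.
\end{lemma}
\begin{proof}
Let $S_r$ be the support of $p_r$. It is symmetric. It contains $0$, because $X_r$
is distributed as the difference of two independent copies of $X_{r/2}$. Also
$S_r+S_{r'}\subset S_{r+r'}$. So the sets $S_r$ increase to a subgroup of $\R^d$.
This subgroup is dense, since $\psi(\xi)>0$ for $\xi\neq0$. By compactness there
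is $r_1$ such that $p_r(B(y,1))>0$ for $r\in[r_1,2r_1]$ and $|y|\le2$. This
function of $(r,y)$ is lower semicontinuous, so it has a positive minimum there.
For $r\ge r_1$, $n=\lfloor r/r_1\rfloor$ and $|y|\le n$, require
$X_{jr/n}\in B(jy/n,1)$ for $j=1,\dots,n$, and use the Markov property.
\end{proof}

\subsection{The Faber--Krahn profile}
A test function for $v$ satisfies $|\hat f|^2\le v$, so at least half of the mass
of $|\hat f|^2$ lies outside $B(cv^{-1/d})$. On the other hand, by dominated
convergence, $\cE(R^{-d/2}f(\cdot/R))\to0$ as $R\to\infty$ for
$f\in C_c^\infty$. Thus
\begin{equation}\label{eq:nash}
\Lambda(v)\ge c(1\wedge v^{-2/d}),\qquad \lim_{v\to\infty}\Lambda(v)=0.
\end{equation}
The next lemma takes the place of scaling. Its proof compares a set with a
translate, a device familiar from isoperimetric problems, and uses the truncation
method of \cite{BCLS}.

\begin{lemma}\label{lem:reg}
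For every $\eps>0$ there is $\delta\in(0,1)$ such that
$\Lambda((1-\delta)v)\le(1+\eps)\Lambda(v)$ for all $v>0$.
\end{lemma}
\begin{proof}
Let $\eps<1$. For $r>0$ put $\Theta(U)=\int\pr_x(\tau_U>r)\,dx$, and let
$\theta(v)$ be the supremum of $\Theta(U)$ over bounded open $U$ with $|U|\le v$.
Then $\theta$ is nondecreasing and
\begin{equation}\label{eq:theta}
\theta(v)\le ve^{-r\Lambda(v)}\le v.
\end{equation}
A pathwise comparison gives
$\Theta(U)+\Theta(U')\le\Theta(U\cap U')+\Theta(U\cup U')$. If $|U|=v$ and
$0\le v'\le v$, then by continuity some translate $U'$ of $U$ has
$|U\cap U'|=v-v'$. Hence $2\theta(v)\le\theta(v-v')+\theta(v+v')$, and $\theta$ is
convex. In view of \eqref{eq:theta}, $\theta$ is $1$-Lipschitz and $\theta(v)/v$
is nondecreasing.

Take a test function $f$ for $v$ with $\cE(f)\le(1+\eps)\Lambda(v)$. Choose
$b=b(\eps)$ such that $\log b+\frac12<(1+\eps)(\log b-2)$. For $a>0$ let
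$f_a=(\min(f,ba)-a)_+$ and $U_a=\{f>a\}$. Then
\[
\int_0^\infty\|f_a\|^2\frac{da}a\ge\log b-2,\qquad
\int_0^\infty a^2|U_a|\frac{da}a=\frac12,\qquad
\int_0^\infty\cE(f_a)\frac{da}a\le\cE(f)\log b.
\]
The first two relations follow from Fubini's theorem. The third follows from
\eqref{eq:form} and Fatou's lemma, because $|f_a(x)-f_a(y)|\le|f(x)-f(y)|$ and
$\int_0^\infty|f_a(x)-f_a(y)|\frac{da}a=|f(x)-f(y)|\log b$. So for some $a$,
\[
\cE(f_a)+\cE(f)\,a^2|U_a|<(1+\eps)\cE(f)\|f_a\|^2.
\]
By Jensen's inequality for the spectral measure of $f_a$,
\[
\frac{\theta(v)}v\ge\frac{\Theta(U_a)}{|U_a|}
\ge\frac{\langle f_a,P_r^{U_a}f_a\rangle}{b^2a^2|U_a|}
\ge\frac1{2b^2}\,e^{-(1+3\eps)r\Lambda(v)}.
\]
Let $K=\eps^{-1}\log(4b^2)$, $r=K/\Lambda(v)$ and $\delta=e^{-(1+4\eps)K}$. Then
$\theta(v)\ge2\delta v$, and so $\theta((1-\delta)v)\ge\delta v$. Now
\eqref{eq:theta} yields $\Lambda((1-\delta)v)\le(1+4\eps)\Lambda(v)$.
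\end{proof}

\begin{lemma}\label{lem:soft}
For every $\eps\in(0,1)$ there is $\eta\in(0,1)$ with the following property. If
$\sigma>0$, $h\ge0$, $\|h\|=1$ and $|\{h>0\}|\le v$, then
\[
1-\langle h,P_\sigma h\rangle\ge\min\{\eta,(1-\eps)\sigma\Lambda(v)\}.
\]
\end{lemma}
\begin{proof}
Let $\eta=\zeta^4$ with $\zeta<1/2$, and suppose that
$b:=1-\langle h,P_\sigma h\rangle<\eta$. For $y\ge0$, both $ye^{-y}$ and
$(1-e^{-y/2})^2$ are at most $1-e^{-y}$. Hence $f=P_{\sigma/2}h$ satisfies
$\sigma\cE(f)\le b$ and $\|f-h\|<\zeta^2$. After a slight mollification these
bounds persist, and $f$ is continuous and vanishes at infinity. Put
$a=\zeta v^{-1/2}$. Then
\[
|\{f>a\}|\le v+a^{-2}\|f-h\|^2\le(1+\zeta^2)v,\qquad
\|(f-a)_+-h\|\le\|f-h\|+a\sqrt v\le2\zeta.
\]
So $b\ge(1-2\zeta)^2\sigma\Lambda((1+\zeta^2)v)$. Take $\zeta$ small and apply
Lemma \ref{lem:reg}.
\end{proof}

\begin{corollary}\label{cor:C}
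Under {\rm(C)}, $\Lambda(v)\sim\lambda_{(\alpha)}v^{-\alpha/d}$ as $v\to\infty$.
\end{corollary}
\begin{proof}
For $f\in C_c^\infty$, dominated convergence gives
$R^\alpha\cE(R^{-d/2}f(\cdot/R))\to\int\psi^{(\alpha)}|\hat f|^2$, as in
\cite[Proposition 5.1]{KP}. This proves the upper bound. By (C) and
\eqref{eq:psi}, for each $\eps$ there is $\sigma$ with
$\sigma\psi\ge(1-\eps)(1-e^{-\sigma\psi^{(\alpha)}})$. Lemma \ref{lem:soft},
applied to the stable process, gives
$\Lambda(v)\ge(1-\eps)\min\{\eta/\sigma,(1-\eps)\lambda_{(\alpha)}v^{-\alpha/d}\}$.
\end{proof}

\subsection{The function $T$ and the rate $\Gamma$}
For a finite measure $m$, define $T_m$ in the same way as $T$, with $m$ in place
of $g$. Write $T_r=T_{p_r}$. For $r>0$ the support of $p_r$ is unbounded
\cite[Section 24]{Sa}, so $T_r(N)>0$. Translation invariance gives
$T_{m*m'}\ge|m'|T_m$. Hence $T_r$ is nondecreasing in $r$, and
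\begin{equation}\label{eq:Tr}
T(N)\ge e^{-r}T_r(N).
\end{equation}
The best $N$ cubes may be scattered. The next lemma replaces them by a set that
can be thickened at a small cost.

\begin{lemma}\label{lem:spread}
There is $C_0\ge1$ such that for all $\tau\ge C_0$ and $N>0$ there is a closed
set $A$ with the following properties.
\begin{itemize}
\item[(i)] $p_r(A^c)\le e^{C_0\tau}T_{2\tau}(N)$ for $0\le r\le\tau$.
\item[(ii)] For $R\ge\tau$, at most $C_0N(R/\tau)^d$ unit cubes are needed to
cover $A+B(R)$.
\item[(iii)] If $N<\tau^d/C_0$, then $A=\emptyset$, and hence
$T_{2\tau}(N)\ge e^{-C_0\tau}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A_0$ be a union of at most $N$ unit cubes with
$p_{2\tau}(A_0^c)\le2T_{2\tau}(N)$. With $c$ from Lemma \ref{lem:move}, put
$A=\{x:B(x,c\tau)\subset A_0+B(1)\}$. If $x\notin A$, then some ball $B(y,1)$ with
$|y-x|<c\tau$ misses $A_0$. By the Markov property at time $r$ and Lemma
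\ref{lem:move}, $p_{2\tau}(A_0^c)\ge e^{-C\tau}p_r(A^c)$. This gives (i). Since
$|A_0+B(1)|\le3^dN$, a maximal $2c\tau$-separated subset of $A$ has at most
$CN/\tau^d$ points. This gives (ii) and (iii).
\end{proof}

Clearly $\Gamma$ is nondecreasing, and $\Gamma(at)\le a\Gamma(t)$ for $a\ge1$. For
large $t$,
\begin{equation}\label{eq:size}
c\,t^{d/(d+2)}\le\Gamma(t)\le C\sqrt t+t\Lambda_\rho(\tfrac14\log t).
\end{equation}
The first bound follows from $\Phi(s)\ge s$ and \eqref{eq:nash}. The second
follows from \eqref{eq:Tr} and (iii), with $\tau=\sqrt t$ and $N=t^{1/4}$. In
particular $\Gamma(t)/t\to0$, and every power of $t$ is $e^{o(\Gamma(t))}$.

\section{The upper bound}\label{sec:upper}

Decreasing $W$ increases $u^\omega$. In this section we may therefore assume that
$W=c\1_{D_0}$, where $D_0$ is a bounded set of positive measure. Let $H$ be the
self-adjoint operator of the form $\cE(f)+\int V^\omega f^2$, so that $e^{-rH}$
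is the Feynman--Kac semigroup. Operator inequalities are meant in the sense of
forms.

\subsection{Preliminary estimates}
We begin with a Hardy inequality. Let $r_\omega(x)$ be $1$ plus the distance from
$x$ to the nearest Poisson point. Its law does not depend on $x$ and has moments
of all orders.

\begin{lemma}\label{lem:hardy}
There is a nonrandom $C_1\in(0,1]$ such that $H\ge C_1r_\omega^{-d-3}$, $\Q$-a.s.
\end{lemma}
\begin{proof}
Let $y$ be a Poisson point nearest to $x$. For $z\in y+D_0$ we have
$V^\omega(z)\ge c$ and $1+|x-z|\le Cr_\omega(x)$. Averaging over these $z$, we get
\[
\frac{f(x)^2}{r_\omega(x)^{d+3}}\le
C\int\frac{|f(x)-f(z)|^2+V^\omega(z)f(z)^2}{(1+|x-z|)^{d+3}}\,dz.
\]
Integrate in $x$ and use \eqref{eq:psi}.
\end{proof}

Let $a:\Z^d\to[0,\infty)$ be even, with $\sum_ja(j)\le2^d$. Give the pair
$\{i,j\}$, $i\ne j$, the weight $a(i-j)$. Call a finite set $S\subset\Z^d$
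\emph{$\delta$-connected} if, whenever $S$ is split into two nonempty parts, the
pairs joining the parts have total weight at least $\delta$. Singletons are
$\delta$-connected.

\begin{lemma}\label{lem:graph}
{\rm(a)} At most $(2^{d+1}e/\delta)^{k-1}$ sets of cardinality $k$ containing a
given point are $\delta$-connected.

{\rm(b)} Every finite $S\subset\Z^d$ has a partition into $\delta$-connected pieces
such that, for all $x_i\ge0$,
\[
{\sum}'a(i-j)x_ix_j\le\sqrt{2^d\delta}\,\sum_{i\in S}x_i^2 .
\]
Here $\sum'$ runs over the unordered pairs whose points lie in different pieces.
\end{lemma}
\begin{proof}
(a) For a weighted multigraph $G$ on $k$ vertices, let $t(G)$ be the sum over
spanning trees of the product of the edge weights $a_e$. Then
$(k-1)t(G)=\sum_ea_e\,t(G/e)$, where $G/e$ is obtained by contracting $e$ and
deleting loops. Suppose that $k\ge2$ and all cuts of $G$ have weight at least
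$\delta$. Then the same holds for $G/e$, and $\sum_ea_e\ge k\delta/2$. By
induction, $t(G)\ge(\delta/2)^{k-1}$. On the other hand, label the points of
$S\setminus\{0\}$, fix one of the $k^{k-2}$ labelled trees, and sum over the
positions of its vertices starting from the leaves. This gives
\[
\sum_{S\ni0,\ \#S=k}t(S)\le\frac{k^{k-2}}{(k-1)!}\,2^{d(k-1)}\le(2^de)^{k-1}.
\]

(b) Split $S$ along a cut of weight less than $\delta$, and repeat within the
pieces for as long as possible. Given $S'\subset S$, at most $\#S'$ of these
splittings separate points of $S'$. So the separated pairs inside $S'$ have total
weight at most $\delta\,\#S'$. Taking $S'=\{i:x_i^2>y\}$ and integrating in $y$,
we get $\sum'a(i-j)\min(x_i^2,x_j^2)\le\delta\sum x_i^2$. Also
$\sum'a(i-j)\max(x_i^2,x_j^2)\le2^d\sum x_i^2$. The Cauchy--Schwarz inequality
completes the proof.
\end{proof}

We can now construct the clearings.

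\begin{proposition}\label{prop:clear}
Let $\eps\in(0,1)$. For all sufficiently small $\lambda>0$ there are random sets
$\R^d=\cC_0\supset\cC_1\supset\cdots$ such that:
\begin{itemize}
\item[(i)] a given unit cube meets $\cC_n$ with probability at most
$2^de^{-(1-\eps)n}$;
\item[(ii)] $\Q$-a.s., $H+\frac12\1_{\cC_n}\ge
\min\{\lambda,\Lambda_\rho(n)\}-2\eps\lambda$ for all $n\ge1$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $\eta$ from Lemma \ref{lem:soft}. Choose $\delta$ and then $\ell\ge1$, both
independent of $\lambda$, such that
\[
2\sqrt{2^d\delta}=\eps\eta/2,\qquad e^{\eps\rho\ell^d}\ge2^{d+2}e/\delta.
\]
Put $\sigma=\eta/\lambda$ and $a(j)=p_\sigma(\ell j+(-\ell,\ell)^d)$. This function
is even and $\sum_ja(j)\le2^d$. Call $i\in\Z^d$ \emph{empty} if the block
$\ell I_i$ contains no Poisson point. For $n\ge1$, let $\cC_n$ be the union of the
blocks $\ell I_i$ such that $i$ belongs to a $\delta$-connected set $S$ of empty
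sites with $\rho\ell^d\,\#S\ge n$. By Lemma \ref{lem:graph}(a), a given block lies
in $\cC_n$ with probability at most
\[
\sum_{k\ge n/(\rho\ell^d)}(2^{d+1}e/\delta)^{k}e^{-\rho\ell^dk}
\le\sum_{k\ge n/(\rho\ell^d)}2^{-k}e^{-(1-\eps)\rho\ell^dk}\le e^{-(1-\eps)n}.
\]
This proves (i).

For (ii) it suffices to consider $f\ge0$ with $\|f\|=1$ and
$\cE(f)+\int(V^\omega+\frac12\1_{\cC_n})f^2\le\lambda$. On nonempty blocks,
$r_\omega\le1+\sqrt d\,\ell$. By Lemma \ref{lem:hardy}, there is therefore a finite
set $S$ of empty sites, with blocks outside $\cC_n$, such that
$\|f-f_S\|\le K\sqrt\lambda$. Here $f_S=\sum_{i\in S}f_i$ and
$f_i=f\1_{\ell I_i}$.

Partition $S$ as in Lemma \ref{lem:graph}(b). By the definition of $\cC_n$, the
blocks of each piece $S'$ have total volume less than $n/\rho$. Lemma
\ref{lem:soft} gives
\[
\langle f_{S'},P_\sigma f_{S'}\rangle\le(1-b)\|f_{S'}\|^2,\qquad
b=(1-\eps)\sigma\min\{\lambda,\Lambda_\rho(n)\}.
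\]
Since $\langle f_i,P_\sigma f_j\rangle\le a(i-j)\|f_i\|\|f_j\|$, the terms joining
different pieces contribute at most $\eps\eta/2$ to
$\langle f_S,P_\sigma f_S\rangle$. For small $\lambda$ we obtain
\[
1-\sigma\cE(f)\le\langle f,P_\sigma f\rangle
\le1-b+\eps\eta/2+2K\sqrt\lambda\le1-b+\eps\sigma\lambda,
\]
and (ii) follows.
\end{proof}

\subsection{A general upper bound}

\begin{theorem}\label{thm:upper}
For every $\eps>0$ and all sufficiently large integers $t$,
\[
\Q\big(u^\omega(t,0)>e^{-(1-\eps)\Gamma(t)}\big)\le t^{-c_\eps}.
\]
\end{theorem}

\begin{proof}
Fix $\eps<1/20$ and let $t$ be large. Put
\[
\Gamma=\Gamma(t),\quad\lambda=\Gamma/t,\quad M=1/\lambda,\quad
R=2\sqrt d\,Mt,\quad w=\max\{\lambda,r_\omega^{-d-3}\}.
\]
Then $\lambda\le w\le1$, and $w(x)$ depends only on the Poisson points in $B(x,M)$.
Let $\pi$ be the restriction of $p_1$ to $\{|z|>M\}$. Note that $|\pi|\to0$ as
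$t\to\infty$. Let $\cC_n$ be the sets of Proposition \ref{prop:clear}. We work
under $\pr=\int_I\pr_x\,dx$ and write $\Delta_j=X_j-X_{j-1}$.

\smallskip
\emph{Step 1: erasing loops.} For each $m\in\{0,\dots,t\}$ we construct a set
$J_m\subset\{1,\dots,t\}$, depending only on the path, such that:
\begin{itemize}
\item[(a)] $|\Delta_j|>M$ for $j\in J_m$;
\item[(b)] $\big|X_l-\sum_{j\in J_m,\,j\le l}\Delta_j\big|<R$ for $l=m$ and for
$l=t$;
\item[(c)] each cell $MI_z$ contains at most four terms of the list
$X_{j-1},X_j$ ($j\in J_m$).
\end{itemize}
Treat the integer intervals $[0,m]$ and $[m,t]$ separately. Let $a_0$ be the left
end of the interval. Given $a_i$, let $b_i$ be the last integer time in the
interval at which the path is in the cell of $X_{a_i}$. Stop if $b_i$ is the right
end, and otherwise put $a_{i+1}=b_i+1$. Let $J_m$ consist of the times $a_i$,
$i\ge1$, from both intervals, for which $|\Delta_{a_i}|>M$. Within one interval
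the cells of the points $X_{a_i}$ are distinct, which gives (c). Each nontrivial
loop $[a_i,b_i]$ and each discarded step $\Delta_{a_i}$ takes at least one unit of
time and has displacement at most $\sqrt d\,M$. Since $X_0\in I$, this gives (b).

For $J\subset\{1,\dots,t\}$ let $\Pi_J=\prod_{j\in J}\sqrt{w(X_{j-1})w(X_j)}$. Fix
the path. By (c), the list of points can be split into $4\cdot3^d$ classes so
that, within each class, the balls of radius $M$ about the points are disjoint.
Within a class the values of $w$ are then independent. H\"older's inequality and
$w^{-1}\le r_\omega^{d+3}$ give
\[
\EQ\Pi_{J_m}^{-2/\eps}\le K_1^{2\#J_m/\eps}
\]
for some $K_1\ge1$. Put $n_*=\lceil2\Gamma\rceil$. Let $\mathcal B$ be the event
that, for some $m\in\{0,\dots,t\}$, either
$\Pi_{J_m}<K_1^{-\#J_m}e^{-\eps\Gamma}$ or $X_m\in\cC_{n_*}$. By Markov's
inequality and Proposition \ref{prop:clear}(i),
\begin{equation}\label{eq:bad}
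(\Q\otimes\pr)(\mathcal B)\le(t+1)\big(e^{-2\Gamma}+2^de^{-2(1-\eps)\Gamma}\big)
\le e^{-\Gamma}.
\end{equation}
For $0\le n<n_*$ let
\[
u_n=\ex\Big[e^{-\int_0^tV^\omega(X_r)dr};\ \mathcal B^c,\
\{X_0,\dots,X_t\}\text{ meets }\cC_n\text{ but not }\cC_{n+1}\Big].
\]
Then
\begin{equation}\label{eq:split}
\int_Iu^\omega(t,x)\,dx\le\pr(\mathcal B)+\sum_{n<n_*}u_n .
\end{equation}

\smallskip
\emph{Step 2: extracting the long jumps.} Let
$E_n=\min\{\lambda,\Lambda_\rho(n+1)\}$. We claim that, for some $K_2\ge1$,
\begin{equation}\label{eq:key}
u_n\le e^{7\eps\Gamma-tE_n}\sum_{k\ge0}K_2^k\,\pi^{*k}(\cC_n+B(R)),
\qquad\Q\text{-a.s.}
\end{equation}
Put $D=\cC_{n+1}^c$ and $\kappa=E_n-4\eps\lambda$, so that $|\kappa|\le\lambda$.
Apply Proposition \ref{prop:clear}(ii) to $(1-\eps)H$ and Lemma \ref{lem:hardy} to
$\eps H$. This gives
\[
1+H\ge1+\kappa+\eps C_1w-\tfrac12\1_{D^c}\ge\tfrac14 .
\]
We have $e^{-H}\le(1+H)^{-1}$, and inversion reverses operator inequalities. So on
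$L^2(D)$ the operator $S=\1_De^{-H}\1_D$ satisfies
$0\le S\le(1+\kappa+\eps C_1w)^{-1}$. Therefore
$1-(1+\kappa)S\ge\eps C_1w/3$ on $L^2(D)$. With the convention $S^0=\1_D$, the
series $G=\sum_{i\ge0}(1+\kappa)^iS^i$ thus converges, and
\begin{equation}\label{eq:G}
\|w^{1/2}Gw^{1/2}\|\le K:=3/(\eps C_1).
\end{equation}

Let $F_k(z_1,\dots,z_k)=\sum_{l=0}^k\1_{\cC_n+B(R)}(z_1+\dots+z_l)$. On the event
defining $u_n$, choose $m$ with $X_m\in\cC_n$. Then $J=J_m$, with $k=\#J$, satisfies
\[
e^{\eps\Gamma}K_1^k\,\Pi_J\,F_k((\Delta_j)_{j\in J})\,
\1_{B(R)}\Big(X_t-\sum_{j\in J}\Delta_j\Big)
\prod_{j\in J}\1_{\{|\Delta_j|>M\}}\ \ge\ 1.
\]
Insert in $u_n$ the sum of the left-hand side over all deterministic sets $J$, and
keep only the restriction $X_0,\dots,X_t\in D$. In the term indexed by $J$, drop
the potential on the intervals $[j-1,j]$, $j\in J$. Write
$\Theta_zf(x)=\sqrt{w(x)w(x+z)}\,f(x+z)$. By the Markov property, the sets with
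$\#J=k$ contribute at most $e^{\eps\Gamma}K_1^k$ times
\[
\int F_k(z)\sum_{i_0+\dots+i_k=t-k}
\big\langle\1_I,\,S^{i_0}\Theta_{z_1}S^{i_1}\cdots\Theta_{z_k}S^{i_k}
\1_{B(z_1+\dots+z_k,R)}\big\rangle\,\pi^{\otimes k}(dz).
\]
All these operators preserve positivity. So the inner sum is at most
\[
(1+\kappa)^{k-t}\big\langle\1_I,\,G\Theta_{z_1}G\cdots\Theta_{z_k}G\,
\1_{B(z_1+\dots+z_k,R)}\big\rangle
\le2^k(1+\kappa)^{-t}K^{k+1}\lambda^{-1}|B(R)|^{1/2}.
\]
Here we used \eqref{eq:G}, the bound $w\ge\lambda$ at the two ends, and the fact
that translations are unitary. Moreover,
\[
(1+\kappa)^{-t}\le e^{-t\kappa+t\kappa^2}\le e^{5\eps\Gamma-tE_n},\qquad
\int F_k\,d\pi^{\otimes k}=\sum_{l\le k}|\pi|^{k-l}\pi^{*l}(\cC_n+B(R)).
\]
Take $K_2=2K_1K$. For large $t$ we have $K_2|\pi|\le1/2$ and
$2K\lambda^{-1}|B(R)|^{1/2}\le e^{\eps\Gamma}$. Summing over $k\ge l$ proves
\eqref{eq:key}.

\smallskip
\emph{Step 3: the accessible places contain no clearing.} If $E_n=\lambda$, then
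\eqref{eq:key} gives $u_n\le2e^{-(1-7\eps)\Gamma}$. Call the other indices $n<n_*$
\emph{relevant}. By \eqref{eq:nash} they satisfy $n\ge c\lambda^{-d/2}$. Put
\[
\tau=\frac{\eps\Gamma}{C_0+2+\log K_2},\qquad s_n=(1-3\eps)n,
\]
and let $A_n$ be the set given by Lemma \ref{lem:spread} for $\tau$ and $N=e^{s_n}$.
Let $\Omega_t$ be the event that $\cC_n\cap(A_n+B(R))=\emptyset$ for all relevant
$n$. The ratio $R/\tau$ is a constant multiple of $\lambda^{-2}$. So for a given
relevant $n$ this condition fails with probability at most
\[
K_3\lambda^{-2d}e^{s_n}e^{-(1-\eps)n}\le e^{-\eps n}.
\]
By Lemma \ref{lem:spread}(iii) and \eqref{eq:size}, $A_n$ is empty unless
$n\ge c\log t$. Hence $\Q(\Omega_t^c)\le t^{-c_\eps}$.

Let $n$ be relevant. On $\Omega_t$ the set $\cC_n+B(R)$ lies in $A_n^c$. A given
point belongs to $\cC_n+B(R)$ with probability at most $CR^de^{-s_n}$. For
$k\le\tau$, the bound $\pi^{*k}\le p_k$, Lemma \ref{lem:spread}(i) and
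\eqref{eq:Tr} give
\[
\EQ\big[K_2^k\pi^{*k}(\cC_n+B(R));\Omega_t\big]
\le CR^de^{-s_n}K_2^\tau\,p_k(A_n^c)\le CR^de^{\eps\Gamma-\Phi(s_n)}.
\]
The terms of the series in \eqref{eq:key} with $k>\tau$ add up to at most
$2(K_2|\pi|)^\tau\le e^{-\Gamma}$, because $|\pi|\to0$. Thus
\[
\EQ[u_n;\Omega_t]\le
e^{9\eps\Gamma}\big(e^{-\Phi(s_n)-t\Lambda_\rho(n+1)}+e^{-\Gamma}\big).
\]
Since $s_n\ge(1-4\eps)(n+1)$, Lemma \ref{lem:reg} gives
$\Lambda_\rho(n+1)\ge(1-\eps')\Lambda_\rho(s_n)$, where $\eps'\in[0,1]$ depends only
on $\eps$ and tends to $0$ with it. By \eqref{eq:Gamma}, it follows that
$\EQ[u_n;\Omega_t]\le2e^{-(1-\eps'-9\eps)\Gamma}$. With \eqref{eq:bad} and
\eqref{eq:split} we get
\[
\int_I\EQ[u^\omega(t,x);\Omega_t]\,dx\le e^{-(1-\eps'-10\eps)\Gamma}.
\]
The law of $u^\omega(t,x)$ does not depend on $x$. Averaging Markov's inequality
over $x\in I$, we conclude that
\[
\Q\big(u^\omega(t,0)>e^{-(1-\eps'-11\eps)\Gamma}\big)
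\le\Q(\Omega_t^c)+e^{-\eps\Gamma}.
\]
Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{The shape and the size of the holes}
First we show that a nearly optimal set can be chosen so that a wide neighbourhood
of it has almost the same volume.

\begin{lemma}\label{lem:shape}
For every $\eps\in(0,1)$ there are $\delta,\vartheta>0$ with the following property.
If $R\ge1$ and $R^\alpha\Lambda_\rho(s)\le\vartheta$, then some bounded open set $U$
satisfies
\[
\lambda_1(U)\le(1+\eps)\Lambda_\rho(s),\qquad\rho\,|U+B(2R)|\le(1-\delta)s.
\]
\end{lemma}
\begin{proof}
Choose $\zeta\in(0,1/2)$ with $(1+\zeta)(1-2\zeta)^{-2}\le1+\eps$. By Lemma
\ref{lem:reg}, for a suitable $\delta=\delta(\eps)$ there is a test function $h$
for $v=(1-2\delta)s/\rho$ with $\cE(h)\le(1+\zeta)\Lambda_\rho(s)$. Let $h_R(x)$ be
the average of $h$ over $B(x,R)$. By \eqref{eq:psi},
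$\|h_R-h\|^2+\|h_{3R}-h\|^2\le C\vartheta$. Put $a=\zeta v^{-1/2}$ and
$U=\{h_R>a\}$. For small $\vartheta$, the function $(h_R-a)_+$ is within $2\zeta$ of
$h$ in $L^2$. Its energy is at most $\cE(h)$. This gives the first bound. On
$U+B(2R)$ we have $h_{3R}\ge3^{-d}a$. Hence, for small $\vartheta$,
\[
|U+B(2R)|\le v+9^da^{-2}\|h_{3R}-h\|^2\le(1+\delta)v.\qedhere
\]
\end{proof}

Next we show that the journey can be made in a time that is small compared with
$\Gamma=\Gamma(t)$.

\begin{lemma}\label{lem:short}
Let $\eps\in(0,1)$ and $\tau=\eps\Gamma$. There is $K\ge1$ such that, for large $t$,
some $s\ge\frac12\log\Gamma$ satisfies
\[
s-\log T_{2\tau}(e^s/K)+t\Lambda_\rho(s)\le(1+C\eps)\Gamma.
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the restriction of $p_1$ to $\{|z|>M\}$, where now $M\ge1$ is a constant
such that $|\pi|\le e^{-3/\eps}$. Put $K=C_0(2M/\eps)^d$. Choose $s_0$ with
$\Phi(s_0)+t\Lambda_\rho(s_0)\le\Gamma+1$. If $s_0<\frac12\log\Gamma$, then
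$s=\frac12\log\Gamma$ works, by Lemma \ref{lem:spread}(iii).

Otherwise take $s=s_0$, and let $A$ be the set of Lemma \ref{lem:spread} for
$N=e^s/K$. At most $e^s$ unit cubes cover $A+B(2M\Gamma)$. Let $\mathbf e$ be an
independent exponential time of mean one, so that $X_{\mathbf e}$ has law $g$ under
$\pr_0$. The variables $n=\lfloor\mathbf e\rfloor$ and $r=\mathbf e-n$ are
independent, and $\ex\binom nk=(e-1)^{-k}\le1$. Subtract from $X_{\mathbf e}$ all
increments $X_j-X_{j-1}$, $1\le j\le n$, of length at most $M$, and call the result
$Z$. Given $r$, the law of $Z$ is at most $\sum_k\pi^{*k}*p_r$, and
$\pi^{*k}*p_r\le p_{k+r}$. Also $|X_{\mathbf e}-Z|<2M\Gamma$ when
$\mathbf e<2\Gamma$. Separating the terms with $k\le\tau-1$, we get
\[
T(e^s)\le e^{-2\Gamma}+\pr_0(Z\notin A)
\le e^{-2\Gamma}+\tau e^{C_0\tau}T_{2\tau}(N)+2|\pi|^{\tau-1}.
\]
Since $T(e^s)\ge e^{-\Gamma-1}$, the first and last terms on the right are
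negligible. So $T_{2\tau}(N)\ge e^{-(C_0+1)\tau}T(e^s)$ for large $t$, which proves
the lemma.
\end{proof}

\subsection{A general lower bound}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ and all sufficiently large $t$,
\[
\Q\big(u^\omega(t,0)<e^{-(1+\eps)\Gamma(t)}\big)\le t^{-c_\eps}.
\]
\end{theorem}
\begin{proof}
Let $\eps$ be small. Take $\tau,s,K$ from Lemma \ref{lem:short}, and put
$N=e^s/K$, $\theta=T_{2\tau}(N)$ and $\lambda=\Gamma/t$. Then
$\Lambda_\rho(s)\le2\lambda$. Apply Lemma \ref{lem:shape} with
$R=(\vartheta/(2\lambda))^{1/\alpha}$, which tends to infinity with $t$. By
\eqref{eq:schur} we may translate $U$ so that
$\pr_0(\tau_U>t)\ge\frac12e^{-t\lambda_1(U)}$.

\smallskip
\emph{Step 1: a change of measure.} On each lattice cube of $p_{2\tau}$-mass greater
than $\theta/N$, scale $p_{2\tau}$ down to mass $\theta/N$. The resulting measure has
mass at least $\theta$. This is clear if more than $N$ cubes were modified, and
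otherwise follows from the definition of $\theta$. Normalizing, we get a
probability measure $m$ with
\[
\theta m\le p_{2\tau},\qquad m(I_z)\le1/N\quad(z\in\Z^d).
\]
On $[0,4\tau]$ write $X=X'+X''$, where $X'$ and $X''$ are independent L\'evy
processes with exponent $\psi/2$. Reweight $X'$ by the density
$\frac{dm}{dp_{2\tau}}(X'_{4\tau})$, and leave $X''$ unchanged. Put $Y=X_{4\tau}$, and
condition the increments $X_{4\tau+r}-Y$ to stay in $U$ up to time $t$. The
resulting law $\widetilde\pr$ does not depend on $\omega$, and
\begin{equation}\label{eq:tilt}
\pr_0\ge\tfrac12\,\theta\,e^{-t\lambda_1(U)}\,\widetilde\pr .
\end{equation}
Under $\widetilde\pr$, the point $Y$ lies in any given unit cube with probability
at most $2^d/N$.

\smallskip
\emph{Step 2: landing in a hole.} Put $A=U+B(R)$ and
$q=e^{-\rho|A|}\ge e^{-(1-\delta)s}$. Let $\mathcal A$ be the event that $Y+A$
contains no Poisson point. Then $\EQ\widetilde\pr(\mathcal A)=q$. The set $A$ meets
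at most $|U+B(2R)|\le s/\rho$ lattice cubes, so $Cs^2$ unit cubes cover $A-A$. The
events that $y+A$ and $y'+A$ contain no Poisson point are independent unless
$y-y'\in A-A$. Hence the variance of $\widetilde\pr(\mathcal A)$ is at most
$Cqs^2/N$. Since $s\ge c\log t$, Chebyshev's inequality gives
\begin{equation}\label{eq:hole}
\Q\big(\widetilde\pr(\mathcal A)<q/2\big)\le CKs^2e^{-\delta s}\le t^{-c_\eps}.
\end{equation}

\smallskip
\emph{Step 3: the potential along the path.} Let
\[
\phi_1(y)=\int_0^{4\tau}W(X_r-y)\,dr,\qquad
\phi_2(y)=\int_{4\tau}^{4\tau+t}(W\1_{B(R)^c})(X_r-y)\,dr.
\]
On $\mathcal A$ we have, $\widetilde\pr$-a.s.,
$\int_0^{4\tau+t}V^\omega(X_r)\,dr=\int(\phi_1+\phi_2)\,d\mu^\omega$.

For a fixed path, $\int\phi_1\,d\mu^\omega$ has mean $4\rho\|W\|_1\tau$ and variance
$\rho\|\phi_1\|^2$. Use Plancherel's theorem and average over $X''$. Since
$\widehat W\in L^2\cap L^\infty$, the bound \eqref{eq:psi} yields
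\[
\widetilde\ex\|\phi_1\|^2\le\int_0^{4\tau}\!\!\int_0^{4\tau}\!\!\int
|\widehat W(\xi)|^2e^{-|r-r'|\psi(\xi)/2}\,d\xi\,dr\,dr'\le C\tau^{3/2}.
\]
So $\int\phi_1\,d\mu^\omega$ exceeds its mean by $\tau$ with
$\Q\otimes\widetilde\pr$-probability at most $C\tau^{-1/2}$.

If $W$ has finite range, then $\phi_2=0$ for large $t$. In the other case of (W),
uniformly in the path, $\|\phi_2\|_1=o(\Gamma)$ and
$\|\phi_2\|_\infty=o(\Gamma R^{-d})$. Also $R^d\ge c_\eps\log t$, by \eqref{eq:size}
and Corollary \ref{cor:C}. With $\beta=\Gamma^{-1}\log t$ we thus have
$\beta\phi_2\le1$ for large $t$. The exponential formula for Poisson measures gives
\[
\Q\Big(\int\phi_2\,d\mu^\omega>\tau\Big)
\le e^{-\beta\tau+2\rho\beta\|\phi_2\|_1}=t^{-\eps+o(1)}.
\]

In both cases the event
$\mathcal G=\{\int(\phi_1+\phi_2)\,d\mu^\omega>(4\rho\|W\|_1+2)\tau\}$ has
$\Q\otimes\widetilde\pr$-probability at most $t^{-c_\eps}$. For a fixed path,
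conditioning on $\mathcal A$ amounts to deleting the points in $Y+A$. Hence
$\Q(\mathcal A\cap\mathcal G)\le q\,\Q(\mathcal G)$, and by Markov's inequality
\[
\Q\big(\widetilde\pr(\mathcal A\cap\mathcal G)>q/4\big)\le4t^{-c_\eps}.
\]
Outside this event and the one in \eqref{eq:hole}, we have
$\widetilde\pr(\mathcal A\setminus\mathcal G)\ge q/4$. Then \eqref{eq:tilt} and
Lemma \ref{lem:short} give
\[
u^\omega(t,0)\ge u^\omega(4\tau+t,0)
\ge\tfrac18\,\theta\,e^{-s-(1+\eps)t\Lambda_\rho(s)-C\tau}
\ge e^{-(1+C\eps)\Gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By stationarity we may take $x=0$. Let $t_k=\lfloor(1+\eps)^k\rfloor$. By Theorems
\ref{thm:upper} and \ref{thm:lower} and the Borel--Cantelli lemma, almost surely
$|\log u^\omega(t_k,0)+\Gamma(t_k)|\le\eps\Gamma(t_k)$ for large $k$. Both
$-\log u^\omega(t,0)$ and $\Gamma(t)$ are nondecreasing in $t$, and
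$\Gamma(t_{k+1})\le(t_{k+1}/t_k)\Gamma(t_k)$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Discussion of specific cases}\label{sec:cases}

What remains is the deterministic task of evaluating $\Gamma$. Call $s=s(t)$ a
\emph{near minimizer} if it attains the infimum in \eqref{eq:Gamma} to within $1$.
Since $\Gamma(t)=o(t)$, near minimizers tend to infinity. So only the behaviour of
$\Phi$ and $\Lambda$ at infinity matters. Let $\nu_M$ be the restriction of $\nu$
to $\{|z|>M\}$.

\begin{lemma}\label{lem:gnu}
We have $T\ge c\,T_{\nu_1}$. For each $M\ge1$ there is a finite measure $g_M$, having
a finite exponential moment, such that
\begin{equation}\label{eq:dom}
g\le g_M*\sum_{k\ge0}2^k\nu_M^{*k}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p_r^M$ be the law of $X_r$ with the jumps longer than $M$ removed. Then
\[
g=\sum_{k\ge0}\nu_M^{*k}*\int_0^\infty e^{-(1+|\nu_M|)r}\,\frac{r^k}{k!}\,p^M_r\,dr.
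\]
The term $k=1$, with $M=1$, gives the first claim. Since $r^k/k!\le2^ke^{r/2}$, we
get \eqref{eq:dom} with $g_M=\int_0^\infty e^{-r/2}p^M_r\,dr$. The truncated process
has bounded jumps, so $\int e^{y\cdot z}p_r^M(dz)\le e^{r/4}$ for small $|y|$ and all
$r$.
\end{proof}

\subsection{L\'evy measures with heavy tails}
For a finite measure $m$ and $q\in(0,1]$, let $[m]_q=\sum_{z\in\Z^d}m(I_z)^q$. Put
\[
q(m)=\inf\{q\in(0,1]:[m]_q<\infty\},\qquad q_*=q(\nu_1).
\]
We use the conventions $1/0=\infty$ and $\chi(\infty)=\infty$.

\begin{theorem}\label{thm:poly}
We always have $\liminf_{s\to\infty}\Phi(s)/s=1/q_*$. Moreover, for each $x$ the
following statements hold $\Q$-a.s.
\begin{itemize}
\item[(a)] If $T_{\nu_1}(N)=N^{-\gamma+o(1)}$ for some $\gamma\in[0,\infty)$, then
$\Phi(s)\sim(1+\gamma)s$ and
\[
-\log u^\omega(t,x)\sim\inf_{v>0}\{(1+\gamma)\rho v+t\Lambda(v)\}.
\]
Under {\rm(C)} this is asymptotic to $\chi((1+\gamma)\rho)\,t^{d/(d+\alpha)}$.
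\item[(b)] Under {\rm(C)},
\[
\limsup_{t\to\infty}\frac{\log u^\omega(t,x)}{t^{d/(d+\alpha)}}=-\chi(\rho/q_*).
\]
If $q_*>0$, this is a limit if and only if $\Phi(s)/s$ converges as $s\to\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $m_1\ge m_2\ge\cdots$ be the masses $m(I_z)$ in decreasing order. For integers
$N\ge1$,
\[
Nm_{(2^d+1)N}\le T_m(N)\le\sum_{k>N}m_k .
\]
So $[m]_q<\infty$ implies $T_m(N)=O(N^{1-1/q})$, which in turn implies $q(m)\le q$.
Therefore
\begin{equation}\label{eq:index}
\liminf_{N\to\infty}\frac{\log(N/T_m(N))}{\log N}=\frac1{q(m)}.
\end{equation}
By Lemma \ref{lem:gnu}, $q(g)\ge q_*$. Conversely, suppose that $[\nu_1]_q<\infty$.
The functional $[\,\cdot\,]_q$ is subadditive, and $[m*m']_q\le2^d[m]_q[m']_q$.
Choose $M$ with $2^{d+1}[\nu_M]_q<1$. Then \eqref{eq:dom} gives $[g]_q<\infty$. Thus
$q(g)=q_*$, which is the first claim.

(a) By \eqref{eq:index}, $1/q_*=1+\gamma$. The bound $T\ge cT_{\nu_1}$ gives
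$\limsup\Phi(s)/s\le1+\gamma$. Now apply Theorem \ref{thm:main} and Corollary
\ref{cor:C}.

(b) The first claim and Corollary \ref{cor:C} give
$\liminf t^{-d/(d+\alpha)}\Gamma(t)\ge\chi(\rho/q_*)$. Let $q_*>0$. The function
$s/q_*+t\lambda_{(\alpha)}(\rho/s)^{\alpha/d}$ has a unique minimizer, of the form
$s_*(t)=ct^{d/(d+\alpha)}$. Inserting $s_*(t)$ in \eqref{eq:Gamma}, we see that
\begin{equation}\label{eq:conv}
t^{-d/(d+\alpha)}\Gamma(t)\to\chi(\rho/q_*)
\end{equation}
along any sequence of times $t\to\infty$ on which $\Phi(s_*(t))/s_*(t)\to1/q_*$.
This proves the formula and the sufficiency of the condition.

Conversely, suppose that \eqref{eq:conv} holds as $t\to\infty$. By uniqueness of the
minimizer, near minimizers then satisfy $s(t)\sim s_*(t)$ and
$\Phi(s(t))\sim s_*(t)/q_*$. Given a large $s$, choose $t$ with $s_*(t)=(1+\eps)s$.
Since $\Phi$ is increasing, $\Phi(s)\le\Phi(s(t))\sim(1+\eps)s/q_*$. So $\Phi(s)/s$
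converges.
\end{proof}

\begin{example}[Jumps in all directions]
Suppose that $\nu(B(x,r_0))\ge c|x|^{-d-\delta}$ and $|\nu_r|\le Cr^{-\delta}$ for
some $r_0,\delta>0$ and all large $|x|$ and $r$. With $N$ unit cubes one can cover
$B(cN^{1/d})$. On the other hand, any $N$ unit cubes miss at least $N$ disjoint balls
of radius $r_0$ in the annulus $N^{1/d}\le|x|\le CN^{1/d}$. Hence
$T_{\nu_1}(N)\asymp N^{-\delta/d}$, and $\gamma=\delta/d$. This covers isotropic and
layered stable processes.
\end{example}

\begin{example}[Stable processes with singular spectral measure]\label{ex:stable}
Let $X$ be a nondegenerate $\alpha$-stable process, $\alpha<2$, with
$\nu(dr\,d\varphi)=r^{-1-\alpha}dr\,\mathfrak n(d\varphi)$. Suppose that
$\mathfrak n$ is $d'$-regular for some $d'\in[0,d-1]$, that is,
$\mathfrak n(B(\varphi,r))\asymp r^{d'}$ for $\varphi\in\operatorname{supp}\mathfrak n$
and $r\le1$. For large $r$, the set $B(2r)\cap\operatorname{supp}\nu$ is covered by
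$Cr^{1+d'}$ unit cubes. Also $|\nu_r|\asymp r^{-\alpha}$, and each unit cube has
$\nu_r$-mass at most $Cr^{-1-\alpha-d'}$. Hence
$T_{\nu_1}(N)\asymp N^{-\alpha/(1+d')}$, and
\[
\lim_{t\to\infty}\frac{\log u^\omega(t,x)}{t^{d/(d+\alpha)}}
=-\Big(1+\frac\alpha{1+d'}\Big)^{\frac\alpha{d+\alpha}}\chi(\rho),
\qquad\Q\text{-a.s.}
\]
The case $d'=0$ includes $\psi(\xi)=\sum_i|\xi_i|^\alpha$.
\end{example}

\begin{example}[A stable process for which there is no limit]\label{ex:nolimit}
Let $d=2$ and $\alpha\in(0,2)$. For multiples of four $m_1<m_2<\cdots$, let
$\mathfrak n_k$ be the uniform probability on the $m_k$-th roots of unity, and put
$a_k=m_k^{-\alpha/2}$. Let $X$ be $\alpha$-stable with spectral measure
$\sum_ka_k\mathfrak n_k$. For $k\ge2$ write $X=X^{(k)}+Z^{(k)}$ with independent stable
summands, where $X^{(k)}$ has spectral measure $\sum_{j<k}a_j\mathfrak n_j$. By
Example \ref{ex:stable} and Theorem \ref{thm:poly}(a), the function $T^{(k)}$
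associated with $X^{(k)}$ satisfies $T^{(k)}(N)=N^{-\alpha+o(1)}$. So we can choose
$m_k$ inductively such that
\[
a_k\le a_{k-1}/2,\qquad T^{(k)}(m_k^{1/2})\le m_k^{-\alpha/2+1/k}.
\]

The spectral measure of $Z^{(k)}$ has mass at most $2a_k$. Separating the jumps longer
than $1$ and using Chebyshev's inequality, we get
$\pr_0(|Z_r^{(k)}|>1)\le Ca_kr$. The $1$-neighbourhood of a unit square is covered by
nine unit squares. Therefore $T(9m_k^{1/2})\le Cm_k^{-\alpha/2+1/k}$, and
\[
\limsup_{s\to\infty}\Phi(s)/s\ge1+\alpha.
\]
Now consider the part of $\nu$ that comes from $a_k\mathfrak n_k$ and lies in
$\{|z|>m_k\}$. It has mass $\alpha^{-1}m_k^{-3\alpha/2}$, and a unit square carries at
most the fraction $Cm_k^{-2}$ of it. By Lemma \ref{lem:gnu},
$T(cm_k^2)\ge cm_k^{-3\alpha/2}$, and
\[
\liminf_{s\to\infty}\Phi(s)/s\le1+3\alpha/4.
\]
By Theorem \ref{thm:poly}(b), almost surely $t^{-2/(2+\alpha)}\log u^\omega(t,x)$ does
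not converge. By Theorem \ref{thm:main}, its oscillation is deterministic to leading
order.
\end{example}

\begin{example}[Stable tails, but a faster rate than the annealed one]
Let $d=1$, $\alpha<2$ and $\Sigma=0$. Let $\varphi$ be the odd function with
$\varphi(z)=z$ on $[0,1)$ and $\varphi(z)=e^{\sqrt k}$ on
$[e^{\sqrt k},e^{\sqrt{k+1}})$, $k\ge0$. Let $\nu$ be the image of $|z|^{-1-\alpha}dz$
under $\varphi$. The small jumps give (N). Since $|\varphi(z)|\le|z|$ and
$\varphi(z)\sim z$ at infinity, dominated convergence gives (C). For every $q>0$ we
have $[\nu_1]_q\le C\sum_ke^{-q\alpha\sqrt k}<\infty$. So $q_*=0$, and
$t^{-1/(1+\alpha)}\log u^\omega(t,x)\to-\infty$ almost surely.
\end{example}

\subsection{L\'evy measures with light tails}
If $\nu$ has a finite second moment, then (C) holds with $\alpha=2$ and
$\psi^{(2)}(\xi)=\xi\cdot\Sigma\xi+\frac12\int(\xi\cdot z)^2\nu(dz)$. This form is
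nondegenerate by \eqref{eq:psi}. Recall that $b_0=\lambda_{(2)}(\rho/d)^{2/d}$.

\begin{theorem}\label{thm:light}
For each $x$ the following statements hold $\Q$-a.s.
\begin{itemize}
\item[(a)] Let $h:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with
$h(r)/\log r\to\infty$ and $h(r)/r\to0$. If $\log\nu(B(y,1))\sim-h(|y|)$ as
$|y|\to\infty$, then
\[
-\log u^\omega(t,x)\sim\inf_{r>1}\big\{h(r)+b_0t(\log r)^{-2/d}\big\}.
\]
\item[(b)] If $\int e^{|z|^\beta}\nu_1(dz)<\infty$ for all $\beta\in(0,1)$, then
$-\log u^\omega(t,x)\sim b_0t(\log t)^{-2/d}$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The function $h$ is subadditive. Hence the weight $e^{(1-\eps)h(|z|)}$ is
submultiplicative. It is integrable with respect to $\nu_1$ and to each $g_M$. For
large $M$ its $\nu_M$-integral is less than $1/2$, so by \eqref{eq:dom} it is
$g$-integrable. Covering a ball by $N$ unit cubes, we get
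$T(N)\le Ke^{-(1-\eps)h(cN^{1/d})}$. Conversely, any $N$ unit cubes miss some ball
$B(y,1)$ with $N^{1/d}\le|y|\le CN^{1/d}$. By Lemma \ref{lem:gnu} and
$\log r=o(h(r))$, we conclude that
\[
(1-o(1))\,h(ce^{s/d})\le\Phi(s)\le(1+o(1))\,h(Ce^{s/d}).
\]
By Corollary \ref{cor:C}, $\Lambda_\rho(d\log r+O(1))\sim b_0(\log r)^{-2/d}$. The
claim now follows from Theorem \ref{thm:main}.

(b) The same argument with the weight $e^{|z|^\beta}$ shows that
$\Phi(s)\ge(ce^{s/d})^\beta-O(1)$. So near minimizers satisfy
$s\le(d/\beta)\log t+O(1)$, and
$\Gamma(t)\ge(\beta^{2/d}-o(1))b_0t(\log t)^{-2/d}$. For the reverse bound, take
$\tau=t^\beta$ and $e^s=\tau^d/(2C_0)$. By Lemma \ref{lem:spread}(iii) and
\eqref{eq:Tr}, $\Phi(s)\le Ct^\beta$. Hence
$\Gamma(t)\le(\beta^{-2/d}+o(1))b_0t(\log t)^{-2/d}$. Let $\beta\uparrow1$.
\end{proof}

\begin{example}
If $h(r)=\theta(\log r)^\beta$ for large $r$, with $\theta>0$ and $\beta>1$, then the
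infimum in (a) is attained at $\log r=(2b_0t/(d\beta\theta))^{d/(d\beta+2)}$ for large
$t$. This gives the fifth row of Table \ref{tab}. In this case the bounds of
\cite[Theorem 5.4]{KP} differ by a factor of at least two. If $h(r)=\theta r^\beta$
with $0<\beta<1$, then the minimizer satisfies $\log r\sim\beta^{-1}\log t$, and we
obtain the sixth row.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. Aizenman, S. Molchanov, \emph{Localization at large disorder and at
extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, \emph{Sobolev
inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033--1074.

\bibitem{BK} A. A. Bencz\'ur, D. R. Karger, \emph{Randomized approximation schemes for
cuts and flows in capacitated graphs}, SIAM J. Comput. 44 (2015), 290--319.

\bibitem{CW} Z.-H. Chen, J. Wang, \emph{Quenched asymptotics for symmetric L\'evy
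processes interacting with Poissonian fields}, Probab. Math. Statist. 42 (2022),
319--356; earlier version by J. Wang, arXiv:2008.05733.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotics for the Wiener
sausage}, Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric
Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{Fu} R. Fukushima, \emph{From the Lifshitz tail to the quenched survival
asymptotics in the trapping problem}, Electron. Commun. Probab. 14 (2009), 435--446.

\bibitem{KP} K. Kaleta, K. Pietruska-Pa{\l}uba, \emph{The quenched asymptotics for
nonlocal Schr\"odinger operators with Poissonian potentials}, Potential Anal. 52
(2020), 161--202; numbering as in arXiv:1601.05597.

\bibitem{KMPW} M. Kwa\'snicki, P. Mariano, H. Panzo, J. Wang, \emph{Large time behavior
of L\'evy processes and their nonlocal Schr\"odinger semigroups}, arXiv:2610.05698.

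\bibitem{OT} S. Ok, C. Thomassen, \emph{On the minimum number of spanning trees in
$k$-edge-connected graphs}, J. Graph Theory 84 (2017), 286--296.

\bibitem{Ok} H. \^Okura, \emph{Some limit theorems of Donsker--Varadhan type for Markov
processes expectations}, Z. Wahrsch. Verw. Gebiete 57 (1981), 419--440.

\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions},
Cambridge Univ. Press, 1999.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian asymptotics in a Poissonian environment},
Probab. Theory Related Fields 95 (1993), 155--174.

\end{thebibliography}
\end{document}
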